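\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{The maximum number of induced cycles:\\ an explicit threshold and optimal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison and Scott identified the unique $n$-vertex graph with the most induced cycles when $n$ exceeds an unspecified, astronomically large constant. We prove their theorem for every $n\ge 4000$. We also prove a stability theorem that holds for all $n\ge 8$ and is optimal up to constants, and we determine asymptotically the maximum number of induced cycles in a graph that is not a cyclic braid.
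\end{abstract}

\section{Introduction}

How many induced cycles can $n$ vertices support? When the length is prescribed, this is the inducibility problem of Pippenger and Golumbic \cite{PG}. Their conjecture on cycles was proved for length five by Balogh, Hu, Lidick\'y and Pfender \cite{BHLP}. General bounds were given by Hefetz and Tyomkyn \cite{HT} and by Kr\'al', Norin and Volec \cite{KNV}, and two recent preprints \cite{L1,L2} prove the conjecture for all sufficiently large lengths.

Here we count induced cycles of all lengths together. Write $f(G)$ for the number of induced cycles in $G$, and $m(n)$ for the maximum of $f(G)$ over $n$-vertex graphs. Chv\'atal and Tuza asked for $m(n)$ in the 1980s, and Robson showed that $m(n)\le 3^{(1+o(1))n/3}$; see \cite{MS} for the history.

A graph is a \emph{cyclic braid} if its vertices can be split into at least three non-empty \emph{clusters}, arranged in a cycle, so that vertices in different clusters are adjacent exactly when their clusters are consecutive. Edges inside clusters are allowed. For $n\ge8$, let $H_n$ be the $n$-vertex cyclic braid with no edges inside clusters in which every cluster has size $3$, apart from one of size $4$ if $n\equiv1\pmod 3$ and one of size $2$ if $n\equiv 2\pmod 3$.

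\begin{thm}[Morrison and Scott \cite{MS}]\label{ms}
If $n$ is sufficiently large, then $H_n$ is the only $n$-vertex graph with $m(n)$ induced cycles.
\end{thm}

No threshold is stated in \cite{MS}. The proof there passes through the constant $2^{-\Delta^{100}}$, where $\Delta$ is a degree bound of about $30$, so the threshold it yields is enormous. Morrison and Scott expect that $n\ge30$ suffices. We know of no later improvement of their theorem. Our main result is the following.

\begin{thm}\label{main}
For every $n\ge4000$, $H_n$ is the only $n$-vertex graph with $m(n)$ induced cycles.
\end{thm}

We do not reach $30$; the remaining range is discussed in Section \ref{sec:end}.

Our method also measures how quickly $f(G)$ falls as $G$ moves away from $H_n$. For a graph $G$ on $n\ge8$ vertices, let $\dist(G)$ be the least size of a vertex set $X$ such that adding and deleting edges incident with $X$ can turn $G$ into a cyclic braid with the cluster sizes of $H_n$. It is shown in \cite{MS} that if $f(G)\ge\alpha\, m(n)$ and $n$ is large in terms of $\alpha$, then $\dist(G)$ is bounded by some function of $\alpha$. We find the right order of this function, and remove the condition on $n$.

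\begin{thm}\label{stab}
Every graph $G$ on $n\ge 8$ vertices satisfies
\[f(G)\le 5\cdot 3^{n/3}e^{-\dist(G)/1200}.\]
In particular, if $f(G)\ge\alpha\,m(n)$, then $\dist(G)\le1200\ln(6/\alpha)$.
\end{thm}

The logarithm is needed. Adding $t$ isolated vertices to $H_{n-t}$ gives a graph with $\Omega(3^{-t/3}m(n))$ induced cycles. Its distance is at least $t/10$, because the target braid has all degrees between $1$ and $9$.

Finally, we determine the gap between the cyclic braids and all other graphs. Put $\rho_n=25/27$ if $3$ divides $n$, and $\rho_n=17/18$ otherwise.

\begin{thm}\label{gap}
The maximum number of induced cycles in an $n$-vertex graph that is not a cyclic braid is $(\rho_n+o(1))\,m(n)$.
\end{thm}

Several ingredients come from \cite{MS}: exploring induced paths one vertex at a time, bounding the cycles through a vertex by counting paths, duplicating vertices to bound the degrees, and the final comparison of short cycles. So does the idea of comparing what happens when a vertex is reached early and when it is reached late. Weighting a path by its probability in a random exploration is standard in work on inducibility; see \cite{KNV}. The main new ingredient is Lemma \ref{key}. It replaces the two-player game of \cite{MS} by a biased random exploration, analysed by discharging, which gains a fixed factor at every irregular step.

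The paper is organised as follows. Section \ref{sec:path} contains our results on induced paths. We deduce Theorem \ref{main} in Section \ref{sec:main}, and Theorems \ref{stab} and \ref{gap} in Section \ref{sec:stab}. Section \ref{sec:end} lists some open questions.

\section{Induced paths between two sets of vertices}\label{sec:path}

Let $g(0)=1$, and for $n\ge1$ let $g(n)$ be the largest product of a list of positive integers with sum $n$. A list with sum $n\ge2$ is \emph{optimal} if its product is $g(n)$. Each of the replacements
\[(1,d)\to(d+1)\ \ (d\le4),\qquad (d)\to(3,d-3)\ \ (d\ge5),\]
\[(2,2,2)\to(3,3),\qquad (2,4)\to(3,3),\qquad (4,4)\to(2,3,3)\]
multiplies the product by at least $9/8$. Hence the optimal lists are those whose entries all equal $3$, except possibly for one $2$, two $2$s or one $4$. Every other list has product at most $\frac89g(n)$. Moreover,
\begin{equation}\label{gsize}
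0.9244\cdot3^{n/3}\le g(n)\le3^{n/3}\qquad(n\ge2).
\end{equation}

Let $R$ be a graph with $|R|$ vertices, and let $A,B\subseteq V(R)$. An \emph{$A$--$B$ path} is an induced path $P=v_1\dots v_k$, with $k\ge1$, that meets $A$ exactly in $v_1$ and meets $B$ exactly in $v_k$. Let $p(R,A,B)$ be the number of these paths. The \emph{layers} of $P$ are defined by $S_1=A$ and
\[U_i=V(R)\setminus(S_1\cup\dots\cup S_i),\qquad S_{i+1}=N(v_i)\cap U_i\qquad(1\le i\le k).\]
Put $d_i=|S_i|$ and $U_{k+1}=U_k\setminus S_{k+1}$. The layers are disjoint, $v_i\in S_i$, and $S_i$ and $U_i$ depend only on $v_1,\dots,v_{i-1}$.

Consider the random exploration that, at \emph{step} $i$, chooses $v_i$ uniformly from $S_i$, and that stops on choosing a vertex of $B$ or meeting an empty layer. It produces $P$ with probability $1/(d_1\cdots d_k)$. Summing over all $A$--$B$ paths gives
\begin{equation}\label{kraft}
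\sum_P\frac1{d_1\cdots d_k}\le1,\qquad\text{and so}\qquad p(R,A,B)\le g(|R|).
\end{equation}
The second inequality and its cases of equality are essentially Theorem 2.1 of \cite{MS}. We first show that all other cases fall short by a constant factor.

\begin{lem}\label{pathgap}
Suppose that $|R|=n\ge2$ and $p(R,A,B)>\rho_ng(n)$. Then $V(R)$ has a partition $C_1,\dots,C_h$, with $C_1=A$ and $C_h=B$, whose part sizes form an optimal list, and in which vertices of different parts are adjacent exactly when their parts are consecutive.
\end{lem}

\begin{proof}
We use induction on $n$. Put $c_1=|A|$, $n'=n-c_1$ and $A_u=N(u)\setminus A$ for $u\in A$. If $u\in B$, then exactly one $A$--$B$ path starts at $u$. Otherwise the number is $p(R-A,A_u,B\setminus A)$. So $p(R,A,B)\le c_1g(n')$.

As $\rho_n>8/9$, appending $c_1$ to a best list for $n'$ gives an optimal list. Thus $2\le c_1\le4$, $n'\ne1$ and $g(n)=c_1g(n')$. If $n'=0$, then $|B|>\rho_n|A|$, so $B=A$ and we are done.

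Now let $n'\ge2$, and note that $\rho_{n'}\le\rho_n$. Some $u\in A$ starts more than $\rho_{n'}g(n')>1$ paths, so $u\notin B$. By induction, $R-A$ has a partition $C_2,\dots,C_h$ of the required kind, with $C_2=A_u$ and $C_h=B\setminus A$. Put $c_i=|C_i|$. The list $c_1,\dots,c_h$ is optimal.

It remains to show that every $w\in A$ satisfies $w\notin B$ and $A_w=C_2$. Reading an $A_w$--$C_h$ path in $R-A$ backwards, we see that it takes one vertex from each of $C_h,C_{h-1},\dots$ in turn. So it is a final segment of one of the $g(n')$ transversals of $C_2,\dots,C_h$, and each transversal has at most one such final segment. Hence $w$ starts at most $(1-\eta)g(n')$ paths in each of the following cases.
\begin{itemize}
\item If $w\in B$, take $\eta=1/2$.
\item If $w\notin B$ and $A_w\subsetneq C_2$, take $\eta=1/c_2$.
\item If $w\notin B$ and $A_w$ contains some $z\in C_i$ with $i\ge3$, take $\eta=(c_{i-1}-1)/(c_{i-1}c_i)$. Indeed, the $g(n')/c_i$ transversals through $z$ give paths that avoid $C_{i-1}$, so they give at most $g(n')/(c_{i-1}c_i)$ paths.
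\end{itemize}
In each case $p(R,A,B)\le(1-\eta/c_1)g(n)$. In the first two cases $\eta/c_1\ge1/12$. In the third, $c_1,c_{i-1},c_i$ are three entries of an optimal list, so $\eta/c_1$ equals $2/27$ if $3$ divides $n$, and is always at least $1/18$. Each case therefore contradicts the hypothesis.
\end{proof}

Lemma \ref{pathgap} extracts a loss from one defect. We need the losses from many defects to multiply.

\begin{defn}
Let $P=v_1\dots v_k$ be an $A$--$B$ path, and let $1\le i\le k$. For $u\in S_i$, put $o(u)=|N(u)\cap U_i|$, and call $u$ \emph{light} if $o(u)\le16$.
\begin{itemize}
\item Step $i$ is \emph{balanced} if $d_i=3$ and $o(u)=3$ for all $u\in S_i$.
\item Step $i$ is \emph{regular} if it is balanced and $N(u)\cap U_i=S_{i+1}$ for all $u\in S_i$.
\item The layer $S_i$ is \emph{inner} if steps $i-1$ and $i$ are both regular.
\item An inner layer $S_i$ is \emph{tainted} if one of its vertices has a light neighbour in $S_1\cup\dots\cup S_{i-2}$.
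\end{itemize}
Let $r(P)$ be the number of regular steps and $q(P)$ the number of tainted layers.
\end{defn}

\begin{lem}\label{key}
For every graph $R$ and all $A,B\subseteq V(R)$,
\[\sum_P\exp\left(\frac{|R|/3-r(P)+q(P)}{400}\right)\le1.1\cdot3^{|R|/3},\]
where the sum is over all $A$--$B$ paths.
\end{lem}

The idea is as follows. Suppose $z\in U_i$ has a neighbour in $S_i$ but is not adjacent to $v_i$. If $z$ has at least six neighbours in $U_i$, then going to $z$ at once would have produced a layer of size at least four. If it has at most five, then it is likely to lead to a layer of size at most two later on. Layers of size other than three are wasteful, and we bias the exploration so that this waste is shared between the different outcomes.

\begin{proof}[Proof of Lemma \ref{key}]
Suppose $v_1,\dots,v_{i-1}$ have been chosen. For $z\in U_i$, let $j_i(z)$ be its number of neighbours in $S_i$, let $j'_i(z)$ be the number of these that are light, and let $s_i(z)$ be its number of neighbours in $U_i$. The \emph{stake} $\psi_i(z)$ is $0$ unless $0<j_i(z)<d_i$, in which case it is read from the following table with $s=s_i(z)$. The table also defines functions $\kappa$ and $W$.
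\[
\begin{array}{c|ccccccc}
s&0&1&2&3&4&5&\ge6\\ \hline
\text{stake}&0&0&7&5&2&0&-6\text{ if step $i$ is balanced, }-4\text{ otherwise}\\
\kappa(s)&36&36&9&0&16&16&16\\
W(s)&12&11&10&6&3&1&0
\end{array}
\]
For $u\in S_i$, put
\[x_i(u)=-\kappa(o(u))+\mathbf 1[u\text{ is light}]\sum_{z\in N(u)\cap U_i}\psi_i(z).\]
Then $x_i(u)\ge-80$. Run the exploration as before, but choose $u\in S_i$ with probability proportional to $1+x_i(u)/400$. Let $\pi(P)$ be the probability of producing $P$. As $\sum_P\pi(P)\le1$ and $e^{38/400}<1.1$, it suffices to prove that
\begin{equation}\label{goal}
400\ln\big(3^{|R|/3}\pi(P)\big)+38\ \ge\ |R|/3-r(P)+q(P)
\end{equation}
for every $A$--$B$ path $P=v_1\dots v_k$. Fix such a path.

Let $\bar x_i$ be the mean of $x_i$ over $S_i$, and put
\[L(d)=400\Big(\frac d3\ln3-\ln d\Big),\qquad E_i=x_i(v_i)-400\ln\Big(1+\frac{x_i(v_i)}{400}\Big),\qquad E_0=0.\]
Since $400\ln(1+\bar x_i/400)\le\bar x_i$, we have
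\begin{equation}\label{expand}
400\ln\big(3^{|R|/3}\pi(P)\big)\ge146|U_k|+\sum_{i=1}^k\big(L(d_i)+x_i(v_i)-\bar x_i-E_i\big).
\end{equation}
Here
\[x_i(v_i)-\bar x_i=-\kappa(d_{i+1})+\sum_{u\in S_i}\frac{\kappa(o(u))}{d_i}+\sum_{z\in U_i}y_i(z),\]
where
\[y_i(z)=\psi_i(z)\Big(\mathbf 1[z\in S_{i+1}\text{ and }v_i\text{ is light}]-\frac{j_i'(z)}{d_i}\Big).\]

As $x_i(v_i)\ge-80$, we have $E_i\le x_i(v_i)^2/640$. If $d_{i+1}\ne3$, then step $i$ is not balanced and its stakes lie in $[-4,7]$. So for $d_{i+1}=1$, $2$, $4$ and $d_{i+1}\ge5$ we have $|x_i(v_i)|\le40$, $17$, $32$ and $96$ respectively. This gives $E_i\le2.5$, $0.5$, $1.6$ and $15$ respectively. If $d_{i+1}=3$ and $h$ vertices of $S_{i+1}$ have non-zero stake, then $E_i\le49h^2/640\le h/4$.

It follows that $146|U_k|-\kappa(d_{k+1})-E_k\ge100|U_k|-38$. (When $d_{k+1}=0$, use $\kappa(0)+E_k=-400\ln0.91<38$.)

For $1\le i\le k$, give the layer $S_i$ charge $L(d_i)-\kappa(d_i)-E_{i-1}$, and give each $u\in S_i$ charge $\kappa(o(u))/d_i$. Give each vertex of $U_k$ charge $100$. Each vertex $z$ also holds the amounts $y_i(z)$, which we record separately. By \eqref{expand}, the total of all charges and amounts is at most the left side of \eqref{goal}. For $1\le i\le k$, we redistribute as follows.
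\begin{itemize}
\item[(R1)] If $d_i=4$, $d_i=5$ or $d_i\ge6$, then $S_i$ gives $3$, $6$ or $13$ respectively to each of its vertices.
\item[(R2)] If $d_i=1$ or $d_i=2$, and $d_{i+1}\le4$, then $S_i$ gives $6$ or $1$ respectively to each vertex of $S_{i+1}$.
\item[(R3)] If $d_i\ge5$, then $S_i$ gives $1-4/d_i$ to each $z\in U_i$ with $j_i'(z)\ge1$. From now on this payment is included in $y_i(z)$.
\item[(R4)] If $d_i=3$, then $S_i$ takes $1$ from each $u\in S_i$ with $o(u)\neq3$. If also $i\ge2$, it takes a \emph{fee} of $1/4$ from each $u\in S_i$ with $\psi_{i-1}(u)\ne0$.
\end{itemize}

\begin{claim}\label{layers}
Each layer $S_i$ with $i\le k$ now has non-negative charge, and it has charge at least $d_i/3$ if step $i$ is not balanced.
\end{claim}

\begin{proof}
If $d_i=3$, then $L(3)=\kappa(3)=0$, the fees cover $E_{i-1}$, and the claim follows from (R4). Rule (R3) costs at most $16(d_i-4)$. So for the other sizes, the final charge is at least
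\[
\begin{array}{ll}
146-36-2.5-24\ge1/3&\text{if }d_i=1,\\
15.7-9-0.5-4\ge2/3&\text{if }d_i=2,\\
31.4-16-1.6-12\ge4/3&\text{if }d_i=4,\\
88-16-15-30-16\ge5/3&\text{if }d_i=5,\\
L(d)-16-15-13d-16(d-4)\ge d/3&\text{if }d_i=d\ge6.
\end{array}
\]
The last line holds because $L(6)>162$ and $L(d+1)-L(d)>84$ for $d\ge6$.
\end{proof}

Let $c(z)$ be the charge of a vertex $z$ after redistribution, ignoring its fee and the amounts $y_i(z)$. Always $c(z)\ge0$. For $z\in S_{i+1}$ with $1\le i<k$, we have $o(z)\le s_i(z)\le o(z)+d_{i+1}-1$, and so the rules give the following.
\begin{itemize}
\item[(C1)] If $s_i(z)\le1$, then $c(z)\ge11$. If $s_i(z)=2$, then $c(z)\ge2$.
\item[(C2)] If $d_i=1$, then $c(z)\ge6$. If $d_i=2$, then $c(z)\ge1$, and $c(z)\ge3$ when $s_i(z)=2$.
\item[(C3)] If $s_i(z)\ge6$, then $c(z)\ge3$, and $c(z)\ge13/3$ when $d_{i+1}=3$.
\end{itemize}

In the next two claims we write $d,j,j',s,\psi,y$ for $d_i,j_i(z),j'_i(z),s_i(z),\psi_i(z),y_i(z)$. Triples of numbers refer to $s=2,3,4$ in that order. Say that $z$ is \emph{passed over} at step $i$ if $z\in U_{i+1}$ and $j\ge1$; in this case $j<d$.

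\begin{claim}\label{pass}
If $z$ is passed over at step $i$, then
\[y+W(s)-W(s+j)\ \ge\ \mathbf 1[\text{step $i$ is balanced}]+\mathbf 1[s\ge6\text{ and }j'\ge1].\]
\end{claim}

\begin{proof}
First let $s\ge6$, so that both $W$ terms vanish. If the step is balanced, then $y=6j/3\ge2$. If it is not, then $y=0$ when $j'=0$. When $j'\ge1$ we have $y\ge1$, using (R3) if $d\ge5$.

If $s\in\{0,1,5\}$, then $y\ge0$ and $W(s)-W(s+j)\ge1$.

If $s\in\{2,3,4\}$, then $y\ge-\psi j/d$ with $\psi=(7,5,2)$. The following table finishes the proof, since the step cannot be balanced in its first or last row.
\[
\begin{array}{l|c|l}
&W(s)-W(s+j)\text{ is at least}&\text{which is at least}\\ \hline
d=2,\ j=1&(4,3,2)&\psi/2\\
d\ge3,\ j=1&(4,3,2)&\psi/3+1\\
j=2&(7,5,3)&2\psi/3+1\\
j\ge3&(9,6,3)&\psi
\end{array}
\]
\end{proof}

\begin{claim}\label{enter}
If $z\in S_{i+1}$ and $1\le i<k$, then $y+c(z)$, less any fee paid by $z$, is at least $W(s+j)$.
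\end{claim}

\begin{proof}
Note that $j\ge1$, so $W(s+j)\le11$. Suppose $v_i$ is not light. Then $c(z)\ge13$ and there is no fee. If $s\in\{2,3,4\}$, then $y\ge-7$ and $W(s+j)\le6$; otherwise $y\ge0$. So we may assume that $v_i$ is light, and hence $j'\ge1$.

Suppose $\psi=0$. Then $y\ge0$ and there is no fee. If $s\le1$, use (C1). If $s\ge5$, then $W(s+j)=0$. If $s\in\{2,3,4\}$, then $j=d$. For $d=1$, $d=2$ and $d\ge3$, the value $W(s+j)$ is at most $(6,3,1)$, $(3,1,0)$ and $(1,0,0)$ respectively, and (C1) and (C2) apply.

Suppose $\psi<0$, so $s\ge6$ and $W(s+j)=0$. If $d_{i+1}=3$, then $y\ge-4$ and $c(z)\ge13/3>4+1/4$. Otherwise the step is not balanced and there is no fee. Then $y\ge-3$, using (R3) if $d\ge5$, and $c(z)\ge3$.

Finally, suppose $\psi>0$, so $s\in\{2,3,4\}$ and $j<d$. Then $y\ge\psi(1-j/d)$. Also $y\ge1/2$, using (R3) if $d\ge5$. With (C1) and (C2), we obtain the following bounds, which leave at least $1/4$ for the fee.
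\[
\begin{array}{l|c|c}
&y+c(z)\text{ is at least}&W(s+j)\text{ is at most}\\ \hline
d=2,\ j=1&(13/2,\ 7/2,\ 2)&(6,3,1)\\
d\ge3,\ j=1&(20/3,\ 10/3,\ 4/3)&(6,3,1)\\
j=2&(13/3,\ 5/3,\ 2/3)&(3,1,0)\\
j\ge3&(5/2,\ 1/2,\ 1/2)&(1,0,0)
\end{array}
\]
\end{proof}

Let $\beta(z)$ be the sum of the right side of Claim \ref{pass} over all steps at which $z$ is passed over. For $z\in U_i$ we have $s_i(z)+j_i(z)=s_{i-1}(z)$, where $s_0(z)$ is the degree of $z$ in $R$. Also $y_i(z)=0$ when $j_i(z)=0$. So the $W$ terms telescope, and Claims \ref{pass} and \ref{enter} show that each $z\in S_1\cup\dots\cup S_k$ finally holds at least $\beta(z)$ in total. Each $z\in U_k$ holds at least $\beta(z)+100-W(0)-7\ge\beta(z)+1/3$. Here the $7$ allows for $y_k(z)$ when $z\in S_{k+1}$.

At every balanced step that is not regular, some vertex is passed over. Next, let $S_l$ be tainted, and let $z\in S_l$ have a light neighbour in $S_i$ with $i\le l-2$. Then $z$ is passed over at step $i$, and $s_i(z)\ge|S_{l-1}\cup S_{l+1}|=6$. Different tainted layers give different vertices $z$. Hence $\sum_z\beta(z)$ is at least $q(P)$ plus the number of balanced steps that are not regular.

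Together with Claim \ref{layers}, this shows that the total of all charges and amounts is at least
\[q(P)+\frac{|U_k|}3+\sum_{\text{step $i$ not regular}}\frac{d_i}3=q(P)+\frac{|R|}3-r(P).\]
This proves \eqref{goal}, and with it the lemma.
\end{proof}

A \emph{run} of $P$ is a maximal interval of regular steps. A run $i,\dots,i+h-1$ involves the $h+1$ layers $S_i,\dots,S_{i+h}$. These all have size $3$, and different runs involve different layers.

A \emph{strip of length $\ell$} in a graph $G$ is a sequence of disjoint $3$-element sets $B_0,\dots,B_{\ell+1}$ such that $N_G(z)\setminus B_i=B_{i-1}\cup B_{i+1}$ whenever $1\le i\le\ell$ and $z\in B_i$.

\begin{cor}\label{nostrip}
Let $G$ have maximum degree at most $17$ and no strip of length $\ell$. Let $R$ be an induced subgraph of $G$, and let $A,B\subseteq V(R)$. Suppose that every vertex of $A$, and at most $t$ other vertices of $R$, have a neighbour outside $R$. Then
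\[p(R,A,B)\le1.1\cdot3^{|R|/3}\exp\left(-\frac{|R|/3-\ell t}{400(\ell+1)}\right).\]
\end{cor}

\begin{proof}
Fix an $A$--$B$ path $P$. Every vertex of $S_i$ has a neighbour outside $U_i$, so it is light. Call an inner layer \emph{spoilt} if it is tainted or has a neighbour outside $R$. At most $q(P)+t$ layers are spoilt. Any $\ell$ consecutive unspoilt inner layers, with the layer on either side, would form a strip of length $\ell$.

So if a run has $h$ steps and $b$ spoilt inner layers, then $h-1\le b+(\ell-1)(b+1)$. Equivalently, $(\ell+1)h\le\ell(h+1+b)$. Summing over the runs gives $(\ell+1)r(P)\le\ell(|R|/3+q(P)+t)$. Hence
\[|R|/3-r(P)+q(P)\ge\frac{|R|/3-\ell t}{\ell+1},\]
and Lemma \ref{key} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $f_v(G)$ be the number of induced cycles through a vertex $v$ of an $n$-vertex graph $G$. Consider two neighbours $a,b$ of $v$. If they are adjacent, then exactly one induced cycle contains $a$, $v$ and $b$. If not, then the induced cycles containing $a$, $v$ and $b$ correspond to the $A$--$B$ paths for
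\begin{equation}\label{root}
R=G-N[v],\qquad A=N(a)\cap V(R),\qquad B=N(b)\cap V(R).
\end{equation}
So, as in \cite{MS}, a vertex $v$ of degree $d$ satisfies
\begin{equation}\label{phi}
f_v(G)\le\Phi(d)\,3^{n/3},\qquad\text{where }\Phi(d)=\binom d2 3^{-(d+1)/3}.
\end{equation}
The function $\Phi$ increases up to $d=6$ and then decreases. We have
\[\Phi(6)<1.156,\qquad\Phi(13)<0.463,\qquad\Phi(17)<0.19,\qquad\Phi(18)<0.15.\]
Taking one vertex from each cluster of $H_n$ shows that $m(n)\ge g(n)$. We begin with the growth of $m(n)$.

\begin{lem}\label{growth}
Let $n\ge3900$. Every $n$-vertex graph with $m(n)$ induced cycles has a vertex in at least $0.3315\,m(n)$ of them. Moreover, $m(n+1)\ge1.3315\,m(n)$.
\end{lem}

\begin{proof}
Put $\theta=64/81$. Every positive integer $d$ satisfies $\theta d\le(4/3)^d$. So \eqref{kraft} gives $\sum_P\theta^{|P|}\le(4/3)^{|R|}$, where $|P|$ is the number of vertices of $P$.

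Order the vertices of the graph. To count the induced cycles whose first vertex is the $i$th, delete the earlier vertices and apply \eqref{root}. If this vertex has $d$ later neighbours, then $|R|=n-i-d$. Summing over all induced cycles $C$ gives
\[\sum_C\theta^{|C|}\le\theta^3\Big(\frac43\Big)^n\,\max_d\binom d2\Big(\frac34\Big)^d\,\sum_{i\ge1}\Big(\frac34\Big)^i<4.2\Big(\frac43\Big)^n=4.2\cdot3^{n/3}\theta^{n/3},\]
since the maximum is less than $2.81$.

Let $\bar k$ be the mean length of an induced cycle. By convexity and \eqref{gsize}, $\theta^{\bar k-n/3}\le4.2/0.9244$, and so $\bar k\ge n/3-7\ge0.3315\,n$. Averaging gives the required vertex, and duplicating it gives the second statement.
\end{proof}

Call a vertex set $Z$ \emph{homogeneous} if every vertex outside $Z$ is adjacent to all or none of $Z$. We use the standard fact that an induced cycle of length at least $5$ either lies inside a homogeneous set or meets it in at most one vertex. The sets $B_1,\dots,B_\ell$ of a strip are homogeneous, as are the clusters of a cyclic braid.

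\begin{lem}\label{longstrip}
Suppose an $n$-vertex graph $G$ has a strip of length $\ell\ge3$. Then either $G$ is a cyclic braid whose cluster sizes form an optimal list, or
\[f(G)\le\rho_ng(n)+m(n-3\ell+6)+n^4.\]
\end{lem}

\begin{proof}
At most $n^4$ induced cycles have length at most $4$, and at most $m(n-3\ell+6)$ avoid $B_2\cup\dots\cup B_{\ell-1}$. Any other induced cycle meets each of $B_1,\dots,B_\ell$ at most once, and therefore exactly once. The rest of it is a $B_0$--$B_{\ell+1}$ path in $R=G-(B_1\cup\dots\cup B_\ell)$. So there are at most $3^\ell p(R,B_0,B_{\ell+1})$ such cycles. Since $3^\ell g(n-3\ell)=g(n)$ and $\rho_{n-3\ell}=\rho_n$, the result follows from Lemma \ref{pathgap}.
\end{proof}

For the rest of this section, let $G$ be a graph on $n\ge4000$ vertices with $f(G)=m(n)$. By Lemma \ref{growth} and \eqref{gsize}, every vertex $v$ satisfies
\begin{equation}\label{every}
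f_v(G)\ge m(n)-m(n-1)\ge\Big(1-\frac1{1.3315}\Big)\,0.9244\cdot3^{n/3}>0.23\cdot3^{n/3},
\end{equation}
and some vertex $v^*$ satisfies
\begin{equation}\label{some}
f_{v^*}(G)>0.306\cdot3^{n/3}.
\end{equation}
By \eqref{phi} and \eqref{every}, $G$ has maximum degree at most $16$.

The next lemma finds a strip in stages. A short strip improves on \eqref{phi} for the vertices inside it, and this forces a longer strip.

\begin{lem}\label{six}
$G$ has a strip of length $6$.
\end{lem}

\begin{proof}
Suppose not, and let $\ell$ be the least member of $\{1,2,3,6\}$ such that $G$ has no strip of length $\ell$. In each case we choose a vertex $v$, a graph $R$ and $M$ pairs $\{a,b\}$ of neighbours of $v$. Every induced cycle of length at least $5$ through $v$ will consist of $v$, one of these pairs, and an $A$--$B$ path in $R$, where $A=N(a)\cap V(R)$ and $B=N(b)\cap V(R)$. We also give a bound $t$ on the number of vertices of $R-A$ with a neighbour outside $R$.
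\begin{itemize}
\item If $\ell=1$, take $v=v^*$ and $R=G-N[v]$. With $d$ the degree of $v$, we can take $M=\binom d2$ and $t=15(d-1)$.
\item If $\ell=2$, take a strip $B_0,B_1,B_2$, a vertex $v\in B_1$, and $R=G-(B_0\cup B_1\cup B_2)$. As $B_1$ is homogeneous, $a,b\in B_0\cup B_2$, so $M=15$. Each of these six vertices has at most $13$ neighbours in $R$, so we can take $t=65$.
\item If $\ell=3$, take a strip $B_0,\dots,B_3$, and choose $v$ and $R$ as for $\ell=2$. Now $B_2$ is also homogeneous, so we may assume that $a\in B_0$. Thus $M=12$ and $t=2\cdot13+3=29$.
\item If $\ell=6$, take a strip $B_0,\dots,B_4$, a vertex $v\in B_2$, and $R=G-(B_1\cup B_2\cup B_3)$. We may assume that $a\in B_1$ and $b\in B_3$. Thus $M=9$ and $t=3$.
\end{itemize}
By Corollary \ref{nostrip}, $f_v(G)\le K\cdot3^{n/3}+n^3$, where
\[K=1.1\cdot M\,3^{(|R|-n)/3}\exp\left(-\frac{|R|/3-\ell t}{400(\ell+1)}\right).\]
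As $n\ge4000$, we have the following bounds.
\[
\begin{array}{l|c|c|c|c}
&M\,3^{(|R|-n)/3}\le&|R|/3\ge&t\le&K<\\ \hline
\ell=1,\ d\le12&1.156&1329&165&0.297\\
\ell=1,\ 13\le d\le16&0.463&1327&225&0.13\\
\ell=2&15/27&1330&65&0.225\\
\ell=3&12/27&1330&29&0.225\\
\ell=6&9/27&1330&3&0.2296
\end{array}
\]
The first two rows contradict \eqref{some}, and the last three contradict \eqref{every}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{growth}, $m(n-12)\le1.3315^{-12}m(n)<0.033\,m(n)$. Therefore
\[\rho_ng(n)+m(n-12)+n^4<m(n).\]
By Lemmas \ref{longstrip} and \ref{six}, $G$ is a cyclic braid whose cluster sizes $b_i$ form an optimal list. It remains to compare short cycles.

Suppose the $i$th cluster contains $e_i$ edges, $\bar e_i$ non-edges and $f_i$ induced cycles. The induced cycles of length at least $5$ are the $g(n)$ transversals of the clusters. Counting triangles and induced $4$-cycles gives
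\[f(G)=g(n)+\sum_i\big(f_i+e_i(b_{i-1}+b_{i+1})+\bar e_ib_{i-1}b_{i+1}+\bar e_i\bar e_{i+1}\big).\]
Now delete all edges inside clusters. The sum of the two middle terms does not decrease, because $b_{i-1}b_{i+1}\ge b_{i-1}+b_{i+1}$. The last term increases by at least $e_i$. Also $f_i<e_i$ whenever $e_i>0$, as $b_i\le4$. By the maximality of $f(G)$, no cluster contains an edge. Thus
\[f(G)-g(n)=\sum_i\binom{b_i}2\left(\binom{b_{i+1}}2+b_{i-1}b_{i+1}\right).\]

The only possibility other than $H_n$ is that $n\equiv1\pmod3$ and two clusters have size $2$. In that case the sum is at most $36(n-4)/3+24=12n-24$. For $H_n$ it is at least $36(n-1)/3=12n-12$. Hence $G$ is isomorphic to $H_n$.
\end{proof}

\section{Proofs of Theorems \ref{stab} and \ref{gap}}\label{sec:stab}

Lemma \ref{key} places no restriction on degrees, so it gives the stability theorem directly.

\begin{proof}[Proof of Theorem \ref{stab}]
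Let $R$ be an induced subgraph of $G$ with $|R|\le n-3$, and let $P$ be an $A$--$B$ path in $R$. We first show that
\begin{equation}\label{distr}
\dist(G)\le n-3r(P).
\end{equation}
Let $Y$ be the union of the layers $S_i$ for which step $i$ is regular. Two such layers are completely joined if they are consecutive, and have no edges between them otherwise. If $P$ has $h$ runs, then $3(r(P)+h)\le|R|\le n-3$. So $H_n$ has at least $r(P)+h$ consecutive clusters of size $3$. Place the layers of $Y$ in these clusters in order, skipping one cluster after each run, and fill the remaining places with the vertices outside $Y$. To obtain a cyclic braid, we need only change edges incident with $V(G)\setminus Y$. This proves \eqref{distr}.

Put $\lambda=3^{-1/3}e^{1/1200}<0.7$. By \eqref{distr} and Lemma \ref{key},
\[p(R,A,B)\le1.1\cdot3^{n/3}e^{-\dist(G)/1200}\lambda^{\,n-|R|}.\]
The right side is at least $1$, since $\dist(G)\le n$, so it also bounds the single triangle formed by an adjacent pair $a,b$. Counting cycles by their first vertex, as in the proof of Lemma \ref{growth}, we get
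\[f(G)\le1.1\cdot3^{n/3}e^{-\dist(G)/1200}\,\max_d\binom d2 0.7^d\,\sum_{i\ge1}0.7^i<5\cdot3^{n/3}e^{-\dist(G)/1200},\]
since the maximum is less than $1.77$. The second statement follows from $m(n)\ge g(n)$ and \eqref{gsize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By Theorem \ref{main}, $m(n)=g(n)+O(n)$.

For the lower bound, take three consecutive clusters of $H_n$ with sizes $(b_1,b_2,b_3)$ equal to $(3,3,3)$, $(4,3,3)$ or $(3,2,3)$, according as $n\equiv0$, $1$ or $2\pmod3$. Add one edge between the first and the third. This destroys $g(n)/(b_1b_3)$ transversal cycles, and creates $g(n)/(b_1b_2b_3)$ induced cycles that skip the middle cluster. So the new graph has at least $\rho_ng(n)$ induced cycles. For large $n$ it is not a cyclic braid. Indeed, it has long induced cycles of two different lengths, whereas in a cyclic braid of bounded degree every long induced cycle is a transversal.

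For the upper bound, fix $\ell\ge3$ and let $n$ be large. Suppose $G$ is not a cyclic braid. As $\rho_n>0.92$, we may assume that $f(G)\ge0.92\,m(n)$. By Lemma \ref{growth}, every vertex $v$ satisfies
\[f_v(G)\ge0.92\,m(n)-m(n-1)>0.15\cdot3^{n/3}.\]
So $G$ has maximum degree at most $17$, by \eqref{phi}. If $G$ had no strip of length $\ell$, then \eqref{root} and Corollary \ref{nostrip} would give $f_v(G)=o(3^{n/3})$, a contradiction. Lemmas \ref{growth} and \ref{longstrip} now give
\[f(G)\le\big(\rho_n+1.3315^{\,6-3\ell}+o(1)\big)\,m(n).\]
As $\ell$ was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:end}

We have shown that $H_n$ is the unique extremal graph for all $n\ge4000$, but the threshold of $30$ suggested in \cite{MS} remains open. Some threshold is needed, as noted there on the authority of McKay and Robson. For example, $K_{10,11}$ has $2475$ induced cycles, while $H_{21}$ has $2439$. The least valid threshold therefore lies between $22$ and $4000$.

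\begin{ques}
Is $H_n$ the unique extremal graph for every $n\ge22$? For smaller $n$, is $m(n)$ always attained by a complete graph or a complete bipartite graph?
\end{ques}

Our threshold has a simple source. The bound \eqref{phi} is too large by a factor of about $3.5$ for the vertices of $H_n$, and Lemma \ref{key} recovers only a factor of $e^{-1/400}$ for each irregular step. The constant $400$ can presumably be reduced. We expect, however, that reaching $n=30$ will also require a sharper replacement for \eqref{phi}. The corresponding constant in the stability theorem is of interest in its own right.

\begin{ques}
What is the supremum of the numbers $c$ for which every $n$-vertex graph $G$ satisfies $f(G)=O\big(3^{n/3}e^{-c\dist(G)}\big)$?
\end{ques}

\end{document}
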